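\documentclass[11pt,letterpaper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage[colorlinks]{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Claim}[Theorem]{Claim}
\newcommand{\rev}{\mathsf{Rev}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\epsilon}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\num}{\operatorname{int}}
\newcommand{\Main}{\mathsf{Main}}
\newcommand{\Edge}{\mathsf{Edge}}

\title{\bf Learning Posted Prices for a Unit-Demand Buyer\\ with the Optimal Number of Queries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A seller wants $\eps$-optimal item prices for a unit-demand buyer with $n$ independent values in $[0,1]$. We show that, up to absolute constants, $n(n+\log\frac1\delta)/\eps^3$ pricing queries are necessary and sufficient to find such prices with probability $1-\delta$. The upper bound removes the factor $\log^9(n/(\eps\delta))$ from the theorem of Teng and Wang and gives the optimal dependence on $\delta$. We also study a seller who displays up to $k$ priced items and sees only which one is bought. This seller needs $\widetilde\Theta(n^2/(k\eps^3))$ buyers, so $\widetilde O(n/\eps^3)$ ordinary sales suffice.
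\end{abstract}

\section{Introduction}

Item pricing is the most familiar way to sell several goods. The seller posts a price $p_i$ for each of $n$ items, and a unit-demand buyer takes an item that maximizes $v_i-p_i$, provided that this utility is non-negative. The values $v_i\in[0,1]$ are independent, and the seller has to learn their distributions.

Teng and Wang \cite{TW25} studied this problem under \emph{pricing queries}. A query names one item and one price, and reveals whether a fresh value for that item reaches the price. They proved that $O(n^2\eps^{-3}\log^9(n/(\eps\delta)))$ queries suffice to lose at most $\eps$ in revenue with probability $1-\delta$. They also gave an $\Omega(n^2/\eps^3)$ lower bound for an ex-ante relaxation, and conjectured the same bound for the problem itself.

Some of these logarithms look hard to avoid. Each item has $1/\eps$ candidate prices, which calls for a union bound. Moreover, revenue depends on the fine positions of atoms, which calls for binary search. We show that neither cost has to be paid.

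\subsection{Our Results}

Throughout, $n\ge1$ and $\delta\le1/3$ are arbitrary, and $\eps$ is at most a small absolute constant. Our main result determines the query complexity in all three parameters.

\begin{Theorem}\label{thm:main}
The number of pricing queries needed to learn an $\eps$-optimal item pricing with probability $1-\delta$ is
\[
\Theta\Big(\frac{n\,(n+\log(1/\delta))}{\eps^3}\Big).
\]
If one query may test a price for every item and returns all $n$ bits, the complexity is $\Theta((n+\log(1/\delta))/\eps^3)$. For fixed $\eps$, the learner runs in polynomial time.
\end{Theorem}

In particular, the conjectured lower bound holds. Also, failure probability $e^{-n}$ costs only a constant factor more than failure probability $1/3$.

Our second result concerns the feedback that a store actually receives. In a \emph{$k$-item purchase query}, the learner displays at most $k$ items with prices, and sees which item a fresh buyer takes, if any. A pricing query is the case $k=1$.

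\begin{Theorem}\label{thm:purchase}
For every $k\in[n]$, $\frac{n^2}{k\eps^3}\cdot\mathrm{polylog}\frac{n}{\eps\delta}$ adaptive $k$-item purchase queries suffice, and $\Omega\big(\frac{n(n+\log(1/\delta))}{k\eps^3}\big)$ are necessary.
\end{Theorem}

Taking $k=n$ saves a factor of about $n$ over \cite{TW25}, although each buyer reveals only one choice. Finally, a single logarithm pays for removing all adaptivity from pricing queries.

\begin{Theorem}\label{thm:nonadaptive}
$O\big(n(n\log\frac1\eps+\log\frac1\delta)/\eps^3\big)$ non-adaptive pricing queries suffice. There is an absolute constant $C$ such that this is optimal among non-adaptive learners whenever $n\ge C/\eps$.
\end{Theorem}

\subsection{Technical Overview}

\paragraph{Pricing Query Upper Bound} We replace revenue by a finite difference of the buyer's surplus under a discount of order $\eps$. This quantity depends on the distributions only through integrals of their tails. Random prices estimate such integrals without locating any atom.

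We then cut each item's price range into cells of width about $\eps$. A stability lemma shows that the error at a price vector is essentially a weighted average of the errors in the cells. The weights describe where each item starts to win. Thus we need no union bound at the optimal price vector. To deal with overestimated price vectors, we repeatedly optimize the current estimate and query the cells on which the optimizer relies. A potential argument shows that most of these optimizers are good.

\paragraph{Purchase Query Upper Bound} A buyer who can afford an item may prefer another, so purchase frequencies are biased estimates of tails. We display each item with probability $t$ and extrapolate to $t=0$.

\paragraph{Lower Bound} Items compete with each other, which breaks the equal-revenue property used for the ex-ante problem. For $n\gtrsim1/\eps$, we add an item that makes revenue a concave function of the empirical distribution of prices, maximized at the uniform distribution. Each item can then hide its best price in one of $1/\eps$ places. For $n\lesssim1/\eps$, the fluctuations of this empirical distribution cost too much. We instead use competition between pairs of items to force the prices to spell a codeword. One further item chooses among $1/\eps$ prices, and testing any one of them requires a constant fraction of a hidden word.

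\subsection{Discussion on the Query Models}

Theorem~\ref{thm:main} leaves no gap in either threshold model of \cite{TW25}. We leave two questions open. One is to remove the logarithmic factors from Theorem~\ref{thm:purchase} for large $k$. The other is whether Theorem~\ref{thm:nonadaptive} is tight for $n\ll1/\eps$.

\subsection{Related Work}

\paragraph{Pricing queries} The single-item problem goes back to \cite{KL03}, and its complexity is $\widetilde\Theta(\eps^{-3})$ \cite{LSTW23}. Later work treats uniform pricing with many buyers \cite{CJLZ25}, constant-factor bounds for multiplicative approximation with one item \cite{JTWZ26}, and interval queries for one item \cite{DLS26}. The papers \cite{BMM15,CDIZ22} estimate bid distributions from the identity of an auction's winner. The closest work is \cite{TW25}. We borrow from it the idea of controlling revenue through relative errors in tails, and the search over geometric quantiles used in Section~\ref{sec:purchase}.

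\paragraph{Techniques} The use of a small discount is due to Nisan (see \cite{BBHM05,CHK07}). Our estimator is a version of isotonic regression for current status data \cite{GW92}, and its analysis localizes Marshall's lemma \cite{Mar70}. For independent arms, the union bound can be avoided by median elimination \cite{EMM02} or by greedy sampling after an exploration phase \cite{LFH23}. Our algorithm resembles the latter. The lower bound uses the planted bumps of \cite{KL03,LSTW23}, sparse parity constraints as in \cite{BOT02}, and moment matching as in \cite{LNS99}.

\subsection{Paper Organization}

Section~\ref{sec:prelim} fixes notation. Sections~\ref{sec:upper} and~\ref{sec:purchase} prove the upper bounds for pricing queries and purchase queries. Appendix~\ref{sec:lower} proves all lower bounds, and Appendix~\ref{sec:iso} analyzes the estimator.

\section{Preliminaries}\label{sec:prelim}

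\subsection{Notations}

Let $D=D_1\times\dots\times D_n$ have tails $q_i(x)=\Pr[v_i>x]$. The buyer buys at zero utility, and breaks ties by higher price and then by lower index. We write $\rev_D(p)$ for the expected payment and $\rev_D^*$ for its maximum. Lowering a price to the largest possible value never hurts, so some optimal $p^*$ lies in $[0,1]^n$. A price vector is \emph{$\eps$-optimal} if its revenue is at least $\rev_D^*-\eps$. Put $L=\ln(1/\delta)>1$. The letter $C$ denotes absolute constants that may change between occurrences.

The \emph{threshold} of item $i$ is
\[
\tau_i=p_i+U_i,\qquad U_i=\max\Big\{0,\max_{j\ne i}(v_j-p_j)\Big\}.
\]
Item $i$ is bought if $v_i>\tau_i$, and is not bought if $v_i<\tau_i$. Let $P_i$ be the payment when item $i$ is removed. If $\Pr[v_i=\tau_i]=0$, then
\begin{equation}\label{eq:oneitem}
\rev_D(p)=\E[P_i]+\E\big[q_i(\tau_i)(p_i-P_i)\big].
\end{equation}

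\subsection{Query Complexity and Computational Complexity}

We count the worst-case number of queries of a randomized learner. Running times count arithmetic operations. As in \cite{TW25}, we optimize over known distributions by the following result, which affects only the running time.

\begin{Theorem}[\cite{CD15}]\label{thm:ptas}
For every fixed $h>0$, an $h$-optimal item pricing for an explicitly given product distribution on $[0,1]^n$ can be computed in polynomial time.
\end{Theorem}

\subsection{Smoothed Revenue}

Let $K\ge100$ be an integer and $h=1/K$. Write $w(v,p)=\max\{0,\max_i(v_i-p_i)\}$. For $p\in[0,1]^n$ define
\[
R_D(p)=\tfrac1h\,\E\big[w(v,(1-h)p)-w(v,p)\big].
\]

\begin{Lemma}\label{lma:smooth}
$\rev_D(p)\le R_D(p)\le\rev_D((1-h)p)+h$.
\end{Lemma}
\begin{proof}
If $i$ is bought at $p$, the discount raises the surplus by at least $hp_i$. If $j$ is bought at $(1-h)p$, it raises the surplus by at most $hp_j$, and $p_j\le(1-h)p_j+h$.
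\end{proof}

\subsection{Distance Metrics and Concentration Inequalities}

We use Bernstein's, Pinsker's and Fano's inequalities, and the bound $\mathrm{KL}\le\chi^2$. We also use the DKW inequality \cite{Mas90}: the empirical CDF of $N$ samples has sup-norm error above $z$ with probability at most $2e^{-2Nz^2}$.

\section{$n(n+\log\frac1\delta)/\eps^3$ Upper Bound for Pricing Queries}\label{sec:upper}

\begin{Theorem}\label{thm:upper}
Algorithm~\ref{alg:main} makes $O((n+L)/h^3)$ pricing queries to each item. With probability at least $1-\delta$, its output is $Ch$-optimal.
\end{Theorem}

Taking $h=\Theta(\eps)$ gives the upper bound in Theorem~\ref{thm:main}.

\subsection{Proof of Theorem~\ref{thm:upper}}

\paragraph{Step 1: Revenue is stable under local errors.}
The \emph{cells} are the intervals $I_c=[(c-1)h,ch)$. For $x\in I_c$ let
\[
M_i(x)=\frac1h\int_x^{ch}q_i(y)\,dy\ \le\ q_i(x).
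\]
Let $\eta=(\eta_{i,c})_{i\in[n],c\in[K]}$ be non-negative. Two product distributions $D,D'$ are \emph{$\eta$-close} if
\[
|M_i(x)-M_i'(x)|\le6h\min\{M_i(x),M_i'(x)\}+\eta_{i,c}\qquad\text{for all }i,\ c,\ x\in I_c .
\]
This relation is symmetric. It follows, with $2\eta$ in place of $\eta$, from
\begin{equation}\label{eq:onesided}
|M_i(x)-M_i'(x)|\le3hM_i(x)+\eta_{i,c},
\end{equation}
because \eqref{eq:onesided} implies $M_i(x)\le2M_i'(x)+2\eta_{i,c}$. Define the weights
\[
\omega^D_{i,c}(p)=\E_D\big[2^{-|c-\tau_i/h|}\big].
\]
They satisfy $\omega_{i,c}\le1$, $\sum_c\omega_{i,c}\le3$ and $\omega_{i,c\pm1}\le2\omega_{i,c}$.

\begin{Lemma}\label{lma:stable}
If $D$ and $D'$ are $\eta$-close, then for every $p\in[0,1]^n$,
\[
|R_D(p)-R_{D'}(p)|\le C\Big(h+\sum_{i,c}\omega^D_{i,c}(p)\,\eta_{i,c}+\Big(\sum_i\|\eta_i\|_2\Big)^2\Big).
\]
In particular, the left side is $O(h)$ for all $p$ if $\sum_i\max_c\eta_{i,c}=O(h)$.
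\end{Lemma}

We prove the lemma in Section~\ref{sec:stable}.

\paragraph{Step 2: Each cell can be refined separately.}
For each pair $(i,c)$, fix an infinite \emph{stream} of queries to item $i$, with independent uniform prices in $I_c$. Fix an integer $N$. A \emph{profile} is an array of positive integers $\ell_{i,c}$ with $\ell_{i,c\pm1}\le2\ell_{i,c}$. Its \emph{isotonic estimate} $E=E_1\times\dots\times E_n$ uses the first $\ell_{i,c}N$ queries of each stream, as follows.

For item $i$, let $\mu$ have density $\ell_{i,c}N/h$ on $I_c$, and let $Y$ be the counting measure of the accepted prices. Take the least concave majorant of the points $(\mu[0,x],Y[0,x])$, $x\in[0,1]$. Let $\tilde q(x)$ be its right slope at $\mu[0,x]$. Then $E_i$ is the finitely supported distribution on $[0,1]$ whose tail on $[0,1)$ is $\min\{1,\tilde q\}$.

\begin{Lemma}\label{lma:iso}
There are random variables $\xi_{i,c}\ge0$, depending only on the streams of item $i$, with $\E\exp(\xi_{i,c}/32)\le3$ and the following property. Almost surely, for all profiles simultaneously, the isotonic estimate is $\eta$-close to $D$ with
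\[
\eta_{i,c}=\frac{C}{hN}\Big(1+\frac{\xi_{i,c}}{\ell_{i,c}}\Big).
\]
\end{Lemma}

The proof is in Appendix~\ref{sec:iso}. Set $N=\lceil(n+L)/h^2\rceil$ and $S_i=(\frac1K\sum_c\xi_{i,c}^2)^{1/2}$.

\begin{Claim}\label{clm:fixed}
Fix $p$. With probability at least $1-2e^{-5L}$, the following hold for the isotonic estimate $E$ of every profile:
\[
\sum_iS_i\le C(n+L),\qquad\Big(\sum_i\|\eta_i\|_2\Big)^2\le Ch,\qquad|R_E(p)-R_D(p)|\le Ch .
\]
\end{Claim}
\begin{proof}
The function $x\mapsto\cosh(\sqrt x/32)$ is convex, so $\E\exp(S_i/32)\le6$. Let $T_i=\frac13\sum_c\omega^D_{i,c}(p)\xi_{i,c}$. Jensen's inequality gives $\E\exp(T_i/32)\le3$. Items are independent, so each of $\sum_iS_i$ and $\sum_iT_i$ exceeds $32(n\ln6+5L)$ with probability at most $e^{-5L}$.

Suppose that neither does. We have $\frac1{hN}\le\frac h{n+L}$ and $\|\eta_i\|_2\le\frac{C\sqrt K}{hN}(1+S_i)$. This gives the second inequality, and Lemma~\ref{lma:stable} gives the third.
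\end{proof}

\paragraph{Step 3: Refine where the current optimizer depends on the estimate.}
Algorithm~\ref{alg:main} keeps a counter $\lambda_{i,c}$ for each cell. Since $\omega_{i,c\pm1}\le2\omega_{i,c}$, the integers $\lceil\lambda_{i,c}\rceil$ always form a profile.

\begin{algorithm}[ht]
\caption{\textsc{Learning Prices by Greedy Refinement}}\label{alg:main}
\begin{algorithmic}[1]
\State Set $\lambda^1_{i,c}=1$ for all $i\in[n]$ and $c\in[K]$.
\For{$t=1,\dots,K$}
\State Extend each stream $(i,c)$ until $\lceil(\lambda^t_{i,c}+1)N\rceil$ of its queries have been made.
\State Let $E^t$ be the isotonic estimate of the profile $\lceil\lambda^t_{i,c}\rceil$.
\State Compute an $h$-optimal $p^t\in[0,1]^n$ for $E^t$ by Theorem~\ref{thm:ptas}.
\State Set $\lambda^{t+1}_{i,c}=\lambda^t_{i,c}+\omega^{E^t}_{i,c}(p^t)$.
\EndFor
\State Draw $\lceil3L\rceil$ candidates independently and uniformly from $p^1,\dots,p^K$.
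\State From fresh streams, form the isotonic estimate $E$ of the all-ones profile.
\State \textbf{output:} $(1-h)p$, where $p$ is the candidate maximizing $R_E$.
\end{algorithmic}
\end{algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
\textbf{Bounding the query complexity.} Each item receives $2KN$ queries in the first round, at most $3N+K\le4N$ in each later round, and $KN$ at the end. These bounds are the same for all items. Hence at most $7KN$ queries also suffice in the model that tests all items at once. The weights and $R_E$ can be computed in polynomial time, because the estimates are finitely supported product distributions.

\medskip\noindent\textbf{Most rounds are good.} Assume the event of Claim~\ref{clm:fixed} for $p=p^*$. Write $\omega^t=\omega^{E^t}(p^t)$. Lemma~\ref{lma:stable}, applied with the weights of $E^t$, gives
\[
|R_{E^t}(p^t)-R_D(p^t)|\le Ch+\frac{Ch}{n+L}\sum_{i,c}\xi_{i,c}\frac{\omega^t_{i,c}}{\lambda^t_{i,c}} .
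\]
Since $x\le2\ln(1+x)$ on $[0,1]$,
\[
\sum_{t=1}^K\frac{\omega^t_{i,c}}{\lambda^t_{i,c}}\le2\ln\lambda^{K+1}_{i,c}\le2\sqrt{\lambda^{K+1}_{i,c}} .
\]
Also $\sum_c\lambda^{K+1}_{i,c}\le4K$. By Cauchy--Schwarz, $\sum_{t,c}\xi_{i,c}\omega^t_{i,c}/\lambda^t_{i,c}\le4KS_i$. So the average of $|R_{E^t}(p^t)-R_D(p^t)|$ over $t$ is $O(h)$, and this error is $O(h)$ in at least half of the rounds. In such a round, Lemma~\ref{lma:smooth} and Claim~\ref{clm:fixed} give
\[
R_D(p^t)\ge R_{E^t}(p^t)-O(h)\ge\rev^*_{E^t}-O(h)\ge R_{E^t}(p^*)-O(h)\ge\rev_D^*-O(h).
\]

\noindent\textbf{Selecting a good round.} Some candidate comes from such a round, except with probability $2^{-3L}$. The fresh streams are independent of the candidates, so Claim~\ref{clm:fixed} applies to each candidate. The selected $p$ therefore has $R_D(p)\ge\rev_D^*-O(h)$, and Lemma~\ref{lma:smooth} finishes the proof. The total failure probability is at most $2^{-3L}+2(3L+2)e^{-5L}\le\delta$.
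\end{proof}

\subsection{Revenue Is Stable under Local Errors: Proof of Lemma~\ref{lma:stable}}\label{sec:stable}

Tails vanish beyond $1$, and we set $\eta_{i,c}=0$ for $c\notin[K]$. Let $H^i$ draw the items $j<i$ from $D'$ and the items $j>i$ from $D$. Let $\tau_i'$ be the threshold at prices $(1-h)p$. The discount lowers $p_i$ by at most $h$ and raises $U_i$ by at most $h$, so $|\tau_i-\tau_i'|\le h$. Since $w(v,p)=U_i+(v_i-\tau_i)_+$, replacing the marginals one at a time gives
\begin{equation}\label{eq:hybrid}
R_{D'}(p)-R_D(p)=\sum_i\E_{H^i}\Big[\frac1h\int_{\tau_i'}^{\tau_i}(q_i'-q_i)\Big].
\end{equation}

For $m=0,\dots,K$, let $g_{i,m}$ be the sum of $\eta_{i,c}$ over the seven cells that meet $[p_i+(m-3)h,\,p_i+(m+3)h]$. Let $g_m=\sum_ig_{i,m}$ and $\underline q_i=\min\{q_i,q_i'\}$.

Suppose $0\le y-x\le h$ and $x\in I_c$. Then $\frac1h\int_x^yq_i$ equals either $M_i(x)-M_i(y)$ or $M_i(x)+M_i(ch)-M_i(y)$. By closeness, the bracket in \eqref{eq:hybrid} is therefore at most
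\[
18h\big(\underline q_i(\tau_i)+\underline q_i(\tau_i')\big)+2g_{i,\lceil U_i/h\rceil}
\]
in absolute value.

\paragraph{The relative errors.}
Let $\underline D$ be the product distribution with tails $\underline q_i$. Every $H^i$ dominates it, and thresholds increase with the other values. So
\[
\sum_i\E_{H^i}[\underline q_i(\tau_i)]\le\sum_i\Pr_{\underline D}[v_i>\tau_i]\le1,
\]
because the events on the right are disjoint. The same holds for $\tau_i'$. These terms contribute at most $36h$.

\paragraph{The additive errors.}
We compare the law of $U_i$ under $H^i$ and under $D$. For $x\ge0$, choose a cell $I_c\subseteq[x,x+2h]$. Closeness at its left endpoint gives
\[
q_j'(x)\ge(1-6h)\,q_j(x+2h)-\eta_{j,c},
\]
and the same with $q_j$ and $q_j'$ exchanged. For $u\ge0$ we have $\Pr[U_i>u]=\Phi\big((q_j(p_j+u))_{j\ne i}\big)$, where $\Phi(a)=1-\prod_j(1-a_j)$. This function is increasing and $1$-Lipschitz in $\ell_1$, and $\Phi(sa)\ge s\Phi(a)$ for $s\in[0,1]$. Hence
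\begin{align*}
\Pr_{H^i}[U_i>mh]&\ge\Pr_D[U_i>(m+2)h]-6h-g_m,\\
\Pr_{H^i}[U_i>(m-1)h]&\le\Pr_D[U_i>(m-3)h]+6h+g_m .
\end{align*}
The second inequality is trivial for $m<3$. Subtracting, we get
\[
\sum_i\E_{H^i}\big[g_{i,\lceil U_i/h\rceil}\big]\le\sum_{i,m}g_{i,m}\Pr_D\big[|U_i-mh|\le3h\big]+\sum_m(12hg_m+2g_m^2).
\]
At most seven values of $m$ satisfy $|U_i-mh|\le3h$. For these, every cell counted in $g_{i,m}$ has $|c-\tau_i/h|\le7$. So the first sum is at most $C\sum_{i,c}\omega^D_{i,c}(p)\eta_{i,c}$. The second is at most $6(K+1)h^2+8\|g\|_2^2$, and $\|g\|_2\le7\sum_i\|\eta_i\|_2$. This proves the main bound.

The last assertion follows from $\sum_c\omega_{i,c}\le3$ and $\|\eta_i\|_2\le\sqrt K\max_c\eta_{i,c}$. \qed

\subsection{Non-Adaptive Queries: The Upper Bound in Theorem~\ref{thm:nonadaptive}}

Take $N=\lceil(n\ln K+L)/h^2\rceil$, and let $E$ be the isotonic estimate of the all-ones profile. Since $\E\exp(\max_c\xi_{i,c}/32)\le3K$, with probability $1-\delta$ we have $\sum_i\max_c\xi_{i,c}\le32(n\ln(3K)+L)$. Then $\sum_i\max_c\eta_{i,c}=O(h)$, so $|R_E-R_D|=O(h)$ everywhere. If $p$ is $h$-optimal for $E$, Lemma~\ref{lma:smooth} shows that $(1-h)p$ is $O(h)$-optimal for $D$. The number of queries is $nKN$. \qed

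\section{$n^2/(k\eps^3)$ Upper Bound for Purchase Queries}\label{sec:purchase}

Here $\widetilde O$ hides factors polylogarithmic in $n/(h\delta)$. We first estimate one tail probability for every item.

\begin{Lemma}\label{lma:parallel}
Given prices $x_1,\dots,x_n$, let $a_i=\Pr[v_i\ge x_i]$. With $\widetilde O(n^2/(kh^2))$ purchase queries, one can compute $\hat a_i$ satisfying $|\hat a_i-a_i|\le h(a_i+1/n)$ for all $i$, with probability at least $1-\delta$.
\end{Lemma}
\begin{proof}
\textbf{One group.} Let $S$ be a group with $|S|\le\min\{k,1/b\}$ and $a_i\le b$ for $i\in S$. Display each item of $S$ independently with probability $t$. Item $i$ is bought with probability $tf_i(t)$, where
\[
f_i(t)=\E\Big[\one[v_i\ge x_i]\prod_{j\in S\setminus\{i\}}(1-t\beta_j(v_i))\Big].
\]
Here $\beta_j(v_i)\le a_j$ is the conditional probability that $j$ is preferred to $i$. We have $f_i(0)=a_i$. Since $\sum_{j\in S}a_j\le1$, every derivative of $f_i$ is at most $b$ in absolute value on $[0,1]$.

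Interpolate $f_i$ at the Chebyshev nodes $t_s=\sin^2\frac{(2s-1)\pi}{4d}\ge\frac1{4d^2}$, $s\in[d]$. The interpolation error at $0$ is at most $b/d!$, which is below $hb/16$ for some $d=O(\log\frac1h)$. The interpolation coefficients have absolute sum $O(d)$, by the standard bound on the Lebesgue constant. To estimate $a_i$ within $hb/8$, it thus suffices to estimate each $t_sf_i(t_s)\le b$ within $hb/(Cd^3)$. By Bernstein's inequality, $\widetilde O(1/(bh^2))$ queries do this for the whole group.

\medskip\noindent\textbf{All items.} Run passes with $b=1,\frac12,\frac14,\dots$, maintaining $a_i\le b$ for all active items. Initially all items are active. In each pass, split the active items into $O(n/\min\{k,1/b\})$ groups and estimate as above. If $\hat a_i\le3b/8$, then $a_i\le b/2$ and $i$ stays active. Otherwise $a_i\ge b/4$, so the estimate is accurate enough and we retire $i$. After the first pass with $b\le1/n$, all estimates are accurate enough.

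There are $O(\log2n)$ passes, and each has $b\ge1/(2n)$. Each costs $\widetilde O\big(nh^{-2}\max\{1,\frac1{kb}\}\big)=\widetilde O(n^2/(kh^2))$ queries. A union bound over all estimates completes the proof.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:purchase}]
Let $y_j=((1+h)^j-1)/n$ for $j\ge0$, and let $\rho=h^2/n$. For each $j\ge1$ with $y_j\le1$, run a binary search for every item in parallel on the grid $\{0,\rho,\dots,1+\rho\}$, using Lemma~\ref{lma:parallel}. Declare the estimate at $0$ to be at least $y_j$, and the estimate at $1+\rho$ to be $0$. For item $i$, the search finds $x_{i,j}$ such that the estimate at $x_{i,j}$ is at least $y_j$ and the estimate at $x_{i,j}+\rho$ is below $y_j$. This takes $\widetilde O(1/h)$ calls, and we divide $\delta$ among them. Assume that all calls succeed.

Let $E_i$ have tail $\hat q_i(x)=\max(\{0\}\cup\{y_j:x<x_{i,j}\})$. Suppose $\hat q_i(x)=y_j$. If $j\ge1$, then $x<x_{i,j}$, so $y_j\le(1+h)q_i(x)+h/n$. Moreover, either $y_{j+1}>1$ or $x\ge x_{i,j+1}$. In both cases
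\[
(1-h)q_i(x+\rho)-h/n\le y_{j+1}=(1+h)y_j+h/n .
\]
Therefore
\[
(1-2h)\,q_i(x+\rho)-2h/n\ \le\ \hat q_i(x)\ \le\ (1+h)\,q_i(x)+h/n .
\]
Since $\int_0^\infty(q_i(x)-q_i(x+\rho))\,dx\le\rho$, integration gives \eqref{eq:onesided} with $\eta_{i,c}=3h/n$. By Lemma~\ref{lma:stable}, $|R_E-R_D|=O(h)$ everywhere. Output $(1-h)p$ for a $p$ that is $h$-optimal for $E$, and take $h=\Theta(\eps)$.
\end{proof}

\appendix

\section{$n(n+\log\frac1\delta)/(k\eps^3)$ Lower Bound for Query Complexity}\label{sec:lower}

\begin{Theorem}\label{thm:lower}
Any learner that makes at most $T$ adaptive $k$-item purchase queries, and outputs an $\eps$-optimal pricing with probability $1-\delta$, has $kT=\Omega(n(n+L)/\eps^3)$.
\end{Theorem}

The case $k=1$ gives both lower bounds in Theorem~\ref{thm:main}, since testing all items at once can be simulated by $n$ pricing queries.

Our instances have values bounded by an absolute constant, and are rescaled at the end. Until Section~\ref{sec:combine}, $n$ counts only the \emph{hard} items, and $K=\Theta(1/h)$. We call a pricing \emph{good} if it is $c_0h$-optimal, for a sufficiently small constant $c_0$. Each main construction comes with a \emph{normalization}. This is a map on price vectors that does not depend on the hidden parameters and never lowers revenue. We apply it to the learner's output.

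\subsection{The Information in a Purchase Query}

Consider a product distribution $D^0$, a constant $\kappa>0$, and disjoint open intervals $J_1,\dots,J_K\subset(0,\infty)$ of length at most $16h$. Let $\bar x=\sup\bigcup_cJ_c$. Assume that each of the $n$ hard items satisfies three conditions:
\begin{itemize}
\item $\Pr[v_i\ne0]\le\frac1{4n}$;
\item its density is at least $\kappa/n$ on $\bigcup_cJ_c$;
\item $\Pr[v_i\ge\bar x]\ge\kappa/n$.
\end{itemize}
A \emph{perturbation} is a family of complex-valued, $\frac{\kappa}{2n}$-Lipschitz functions $\phi_{i,c}$, each vanishing outside $J_c$. Adding $\sum_c\phi_{i,c}$ to the tail of each hard item gives a product measure $D^\phi$. It is a probability distribution when $\phi$ is real. For a query $Q$, let $P^\phi(o)$ be the $D^\phi$-measure of the answer $o$.

\begin{Lemma}\label{lma:info}
There are weights $\pi_{i,c}(Q)\ge0$, with $\sum_c\pi_{i,c}(Q)\le\one[Q\text{ displays }i]$, such that for every real $\phi$ and every $\phi'$,
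\[
\sum_o\frac{|P^{\phi'}(o)-P^\phi(o)|^2}{P^\phi(o)}\le\frac{Ch^2}{n}\sum_{(i,c):\,\phi_{i,c}\ne\phi'_{i,c}}\pi_{i,c}(Q).
\]
\end{Lemma}
\begin{proof}
Obtain $\bar D$ from $D^0$ by multiplying the non-zero part of each hard marginal by $3/2$. Its total mass is at most $2$. Its marginals dominate the absolute values of all perturbed marginals, and $\bar D_i\le3D_i^\phi$. Compute thresholds among the displayed items. Put $\pi_{i,c}=\frac12\bar D_{-i}[\tau_i\in J_c]$ if $i$ is displayed, and $\pi_{i,c}=0$ otherwise.

Let $o_i$ be the answer when item $i$ is removed. Replacing the marginals one at a time gives
\begin{equation}\label{eq:answer}
|P^{\phi'}(o)-P^\phi(o)|\le\frac{Ch}{n}\sum_{(i,c)}\bar D_{-i}\big[\tau_i\in J_c,\ o\in\{i,o_i\}\big].
\end{equation}
The sum is over displayed $i$ with $\phi_{i,c}\ne\phi'_{i,c}$. Summing \eqref{eq:answer} over $o$ gives at most $\frac{Ch}n\sum\pi_{i,c}$. So it suffices to bound the right side of \eqref{eq:answer} by $ChP^\phi(o)$.

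First take the terms with $i=o$. Let $\tau_i^0\le\tau_i$ be the threshold when the other hard values are zero. These terms have total measure at most $2\Pr[\tau_i^0<\bar x]$, while $P^\phi(i)\ge\frac34\cdot\frac\kappa n\Pr[\tau_i^0<\bar x]$.

Next take the terms with $o_i=o$. Let $A$ be the event that the answer is $o$ after all hard values other than $v_o$ are set to zero. If $\tau_i>0$ and $o_i=o$, then $A$ holds. So for each $i$, these terms have total measure at most $6D^\phi(A)$. On the other hand, $P^\phi(o)\ge\frac34D^\phi(A)$. Summing over the $n$ hard items proves the claim.
\end{proof}

\begin{Lemma}\label{lma:conf}
Let $\phi$ be a random real perturbation in which each $\phi_{i,c}$ is non-zero with probability $O(h)$. Suppose that each fixed pricing is good for $D^\phi$ with probability at most $1/4$. Then finding a good pricing with probability $1-\delta$ requires $kT=\Omega(nL/h^3)$.
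\end{Lemma}
\begin{proof}
Compare two joint laws of $\phi$ and the transcript. In the first, the answers come from $D^0$. In the second, they come from $D^\phi$. By the chain rule and Lemma~\ref{lma:info}, the KL divergence of the first from the second is $O(kTh^3/n)$. The output is good for $D^\phi$ with probability at most $1/4$ under the first law, and at least $1-\delta$ under the second. So the divergence is at least $\frac34\ln\frac{3/4}{\delta}+\frac14\ln\frac14\ge L/5$.
\end{proof}

\subsection{Many Items: $n\ge C_1/h$}\label{sec:many}

\paragraph{Base instance.}
Let $\beta$ be a small constant and $\alpha=\beta^2$. Implied constants do not depend on $\beta$ until $\beta$ has been fixed. After that, we take $C_1$ large and $h$ small.

Each hard item is \emph{high}, with value $208$, with probability $1-e^{-\beta/n}$. Otherwise its value follows the \emph{low law}, which has density $\alpha/n$ on $[200,206]$ and its remaining mass at $0$. We call the item \emph{low} if its value is in $[200,206]$.

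An extra item, the \emph{anchor}, has value $200+Z$, where $Z\in[0,7]$ has CDF $G$. We set $G=1/20$ on $[0,5]$ and $G(8-x)=\psi(x)/x$ for $x\in[1,2]$, and we interpolate linearly on $[5,6]$. The function $\psi$ is specified in \eqref{eq:psi}. It is decreasing on $[1,2]$, with $\psi(1)=1$ and $\psi'=O(\beta)$.

Extend it by $\psi(x)=xG(8-x)$ for all $x\le8$. Then $\psi(x)=x$ for $x\le1$, $\psi'\le-0.3$ on $[2,3]$, and $\psi\le0.4$ on $[3,8]$. So projecting $x\in[-200,8]$ onto $[1,2]$ raises $\psi(x)$ by at least a constant times the distance moved.

\paragraph{Converting the base instance.}
Let $K=1/h$ and $J_c=(201+(c-1)h,\,201+ch)$. Draw $c_1,\dots,c_n\in[K]$ independently and uniformly. Add $\frac\alpha{4n}\dist(\cdot,\mathbb R\setminus J_{c_i})$ to the tail of the low law of item $i$. This is a perturbation with $\kappa=\alpha/2$. Call $x_i=p_i-200$ the \emph{margin} of item $i$.

\begin{Claim}\label{clm:norm1}
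There is a normalization after which the anchor costs $200$ and all hard margins lie in $[1,2]$.
\end{Claim}
\begin{proof}
If the anchor costs less than $200$, raise all prices equally until it costs $200$. The buyer's choice does not change. If it costs more, the revenue is at most $208(19/20+O(\beta))<200$, so any vector of the stated form is better. Now cap the margins at $8$.

Given the hard values, let $j$ be the preferred affordable hard item of non-zero value, and let $u$ be its utility. The expected payment is $200+x_jG(u)$, or $200$ if there is no such item. It equals $200+\psi(x_j)$ when $j$ is high.

Project one margin $x_i$ onto $[1,2]$, moving it by $t$. Nothing changes if $v_i=0$. With probability at least $\beta/(2n)$, item $i$ is high and the other hard values are zero, and we gain $\Omega(t)$.

The remaining cases have probability $O(\beta^2/n)$. Recall that $G$ is Lipschitz on $[0,\infty)$, and that the preferred high item is the one of smallest margin. So the expected payment changes by $O(t)$, with two exceptions. Either $i$ is low and $v_i$ is within $t$ of its threshold among the hard items, or $i$ is high and some low item's utility is within $t$ of its own. The exceptions have probability $O(\alpha t/n)$. The net gain is $\Omega(\beta t/n)-O(\beta^2t/n)\ge0$.
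\end{proof}

\paragraph{The base revenue is concave.}
Let $F$ be the empirical CDF of the normalized margins, and let $S(y)=\int_1^yF$. High utilities are at least $6$, and low utilities are at most $5$. Hence the revenue is
\begin{equation}\label{eq:meanfield}
200+(1-e^{-\beta})\psi(2)+\int_1^2(-\psi'(y))\big(1-e^{-\beta F(y)}\big)\,dy+\frac{e^{-\beta}}{20}B .
\end{equation}
Here $B$ is the expected margin collected when only the low laws are present. Without the perturbation,
\[
B=\sum_i\frac{\alpha x_i}n\int_{x_i}^6\prod_{j\ne i}\Big(1-\frac\alpha n(y-x_j)_+\Big)dy=\mathcal B(F)+O(1/n),
\]
where
\[
\mathcal B(F)=\alpha\int_1^6\big(yF(y)-S(y)\big)e^{-\alpha S(y)}\,dy .
\]

Let $F_0$ be the uniform CDF on $[1,2]$, and consider the segment $F_0+t(F-F_0)$. The first derivative of $\mathcal B$ at $t=0$ is $-\alpha\int_1^2\rho\,(F-F_0)$. Here $\rho(y)=6-2y+O(\alpha)\in[1,5]$ is a continuous function that does not depend on $F$. The second derivative is $O(\alpha^2\|F-F_0\|_2^2)$ along the whole segment, because $S$ changes by at most $\|F-F_0\|_2$. Define
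\begin{equation}\label{eq:psi}
\psi(x)=1-\frac{\alpha e^{-\beta}}{20\beta}\int_1^xe^{\beta F_0(y)}\rho(y)\,dy\qquad(1\le x\le2).
\end{equation}

With this choice and $\mathcal B$ in place of $B$, the first derivative of \eqref{eq:meanfield} at $F_0$ vanishes. Its integral term has second derivative $-\Theta(\alpha\beta)\|F-F_0\|_2^2$, which dominates that of $\mathcal B$. So there is a number $R_0$ such that
\[
R_0-O(\|F-F_0\|_2^2+1/n)\ \le\ \rev_{D^0}(p)\ \le\ R_0+O(1/n).
\]

\begin{Lemma}\label{lma:hits}
With probability at least $0.99$ over $(c_i)$, every good normalized pricing has $p_i\in J_{c_i}$ for at least $n/4$ items.
\end{Lemma}
\begin{proof}
Apply \eqref{eq:oneitem} to $B$, one item at a time. The other low laws all give zero with probability $1-O(\alpha)$. So the perturbation changes the revenue by
\[
\kappa'\Big(\frac1n\sum_ix_i\dist(p_i,\mathbb R\setminus J_{c_i})+O(\alpha h)\Big),\qquad\kappa'=\frac{\alpha e^{-\beta}}{80}.
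\]
If fewer than $n/4$ items have $p_i\in J_{c_i}$, this is at most $\kappa'h(1/4+O(\alpha))$.

Pricing every item at the midpoint of $J_{c_i}$ gains at least $\kappa'h(1/2-O(\alpha))$. For this pricing, $\E\|F-F_0\|_2^2\le1/n+h^2$. So with probability $0.99$, its base revenue is within $O(1/n+h^2)$ of the best. This loss is below $\kappa'h/10$ when $C_1$ is large and $h$ is small.
\end{proof}

Fix $\beta$ now. A fixed pricing has $n/4$ correct items with probability at most $4h$. Lemma~\ref{lma:conf} therefore gives $kT=\Omega(nL/h^3)$.

Next, a successful learner has on average at least $\frac n4(\frac23-0.01)\ge\frac n7$ correct items. Fix $i$, and stop the learner if it is about to display item $i$ more than $T_0$ times. Compare with the instance in which item $i$ is unperturbed. By Lemma~\ref{lma:info}, the KL divergence averaged over $c_i$ is $O(T_0h^3/n)$. By Pinsker's inequality,
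\[
\Pr[\text{not stopped and }p_i\in J_{c_i}]\le h+O\big(\sqrt{T_0h^3/n}\big)\le1/14
\]
for some $T_0=\Theta(n/h^3)$. So in expectation, at least $n/14$ items are displayed more than $T_0$ times. Hence $kT=\Omega(n^2/h^3)$.

\paragraph{Non-adaptive pricing queries.}
Fix the learner's randomness, and let $T_i$ be the number of queries to item $i$. By Lemma~\ref{lma:info}, the mutual information between $c_i$ and the answers is $O(T_ih^3/n)$. Fano's inequality, averaged over the items and the randomness, gives
\[
\frac17\ln K\le O(Th^3/n^2)+\ln2 .
\]
So $T=\Omega(n^2h^{-3}\log\frac1h)$. Together with the bound $\Omega(nL/h^3)$, this proves the lower bound in Theorem~\ref{thm:nonadaptive}.

\subsection{Few Items: $n_0\le n\le\gamma^8/h$}\label{sec:few}

\paragraph{A sparse code.}
For $z\in\{0,1\}^m$ and a triple $g$ of indices, let $z_g\in\{0,1\}^3$ be the corresponding bits. Put $\chi_g(z)=(-1)^{|z_g|}$, where $|\cdot|$ is the Hamming weight.

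\begin{Claim}\label{clm:code}
There are constants $\Delta,d_0>0$ such that for every large $r$ there are $r$ triples over $m\le r/50$ indices with two properties. Each index occurs between $1$ and $\Delta$ times. For uniform $z$, any $d_0r$ or fewer of the signs $\chi_g(z)$ are independent and uniform.
\end{Claim}
\begin{proof}
Draw $2r$ triples with independent uniform entries from $[m]$, where $m=\lfloor r/50\rfloor$. For $t\le d_0r$, some $t$ triples use at most $3t/2$ indices with probability at most
\[
\binom{2r}{t}\binom{m}{\lfloor3t/2\rfloor}\Big(\frac{3t}{2m}\Big)^{3t}\le\big(C\sqrt{t/r}\big)^t .
\]
These bounds sum to at most $1/3$ when $d_0$ is small. By Markov's inequality, for large $\Delta$, with probability at least $1/2$ at most $r$ triples contain an index that occurs more than $\Delta$ times. Take an outcome with both properties, keep $r$ of the other triples, and discard unused indices. Every non-empty set of at most $d_0r$ triples contains some index exactly once. So the product of its signs has mean zero.
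\end{proof}

\paragraph{Items and labels.}
Let $\gamma$ be a small constant. Implied constants may depend on $\Delta$, but not on $\gamma$ until it has been fixed. Put
\[
n=8r,\qquad\beta=\gamma^2,\qquad\mu=\gamma^3,\qquad\nu=\sqrt{\gamma\mu h/n}\le\gamma^6/n .
\]
There are three kinds of items.
\begin{itemize}
\item A \emph{check item} $(g,s)$ for each triple $g$ and $s\in\{0,1\}^3$. These are the $n$ hard items. The \emph{label} $b\in\{0,1\}^3$ stands for the price $3+2h\num(b)$, where $\num(b)\in\{0,\dots,7\}$ is $b$ read in binary. It claims that $z_g=b\oplus s$.
\item A \emph{bit item} $(j,s)$ for each $j\in[m]$ and $s\in\{0,1\}$. The label $b'\in\{0,1\}$ stands for the price $2+hb'$. It claims that $z_j=b'\oplus s$.
\item One \emph{probe}, described below.
\end{itemize}

Join each check item, for each of its three positions, to both bit items of the index in that position. This gives $6n$ edges, and all degrees are at most $8\Delta$. An edge is \emph{violated} if the two claims about its index disagree. A labeling is \emph{valid} if it agrees with some $z$. The labels at the ends of an edge $f$ are determined by
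\[
d_f=2\num(b)-b'\in\{-1,\dots,14\}.
\]

\paragraph{Base instance.}
For a check or bit item $i$, let $\mathcal P_i$ be its set of label prices, and let $x_i=\min\mathcal P_i$. Put $\zeta_i=\gamma\deg(i)/20$ for check items and $\zeta_i=-\gamma\deg(i)/20$ for bit items. The \emph{main law} of $i$ has tail $\frac\mu n\rho_i(x)/x$ for $x>0$, where
\[
\rho_i(x)=\min\Big\{\frac x{x_i},\ \Big(1-\frac{\dist(x,\mathcal P_i)}6+\zeta_i(x-x_i)\Big)_+\Big\}.
\]
This tail is constant up to $x_i$. It is non-increasing, because $\rho_i'\le\rho_i/x$. It is $O(\mu/n)$-Lipschitz and vanishes beyond $10$. On $\mathcal P_i$ we have $\rho_i(x)=1+\zeta_i(x-x_i)$. Moving $x\in[0,25]$ to the nearest point of $\mathcal P_i$ raises $\rho_i$ by at least $\dist(x,\mathcal P_i)/30$.

Number the edges $f=1,\dots,6n$, and put $u_f=20+f/(6n)$. For each incident edge $f$, an item takes an \emph{edge value} for $f$ with probability $\nu$. With the remaining probability, it follows its main law. The edge value is $2+u_f$ for the bit item and $3+u_f+Y_f$ for the check item. Here $Y_f\in[-2h,15h]$ has density $O(1/h)$, and
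\[
\Pr[Y_f>hd]=\frac{17-d}{20}-\frac{\one[d_f=d\text{ violates }f]}{40}\qquad(d=-1,\dots,14).
\]
Such a $Y_f$ exists because the right side is decreasing in $d$ and lies in $(0,1)$.

Let $K=1/(16h)$ be an integer, and let $y_c=1+16h(c-1)$ for $c\in[K]$. The probe has mass $\beta$ at $5$, mass $w_c$ at $y_c$, and its remaining mass at $0$. To choose the $w_c$, let $(U,P)$ be the utility and payment when the check and bit items follow their main laws, under a valid labeling. The law of $(U,P)$ does not depend on $z$, because the copies of a triple or an index carry every label exactly once. For $y\le v$, put
\[
\Psi(v,y)=\E\big[(y-P)\one[U\le v-y]\big].
\]
With probability $1-O(\mu)$ we have $(U,P)=(0,0)$, and otherwise $U$ has density $O(\mu)$. Hence $\Psi(v,y)=y+O(\mu)$, and $\Psi$ is strictly increasing in $y\in[0,v]$. Choose $w_K,\dots,w_1$ in this order so that
\begin{equation}\label{eq:probe}
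\beta\Psi(5,y_c)+\sum_{c'\ge c}w_{c'}\Psi(y_{c'},y_c)=10\beta\qquad\text{for all }c .
\end{equation}
We have $w_K>0$ because $\Psi(5,y_K)<3$. The other $w_c$ are positive by monotonicity. The total non-zero mass is at most $11\beta$.

\paragraph{Converting the base instance.}
Let $\kappa=\mu/50$ and $J_c=(8-y_c-h,\,8-y_c+15h)\subset(5,8)$. The check items satisfy the three conditions before Lemma~\ref{lma:info}. Given $\theta\in\{-1,0,1\}^{r\times K}$, add to the main tail of $(g,s)$ the function
\[
x\mapsto\frac{\kappa}{4n}\sum_{c,b}\theta_{g,c}\,(-1)^{|b\oplus s|}\big(h-|x-8+y_c-2h\num(b)|\big)_+ .
\]
This is a perturbation, and it remains one for complex entries with $|\theta_{g,c}|\le2$. The stated bounds on the main tails and the stated estimates for $\Psi$ continue to hold after it.

\begin{Claim}\label{clm:norm2}
There is a normalization after which the labeling is valid and the probe costs some $y_c$.
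\end{Claim}
\begin{proof}
Cap all prices at $25$.

\medskip\noindent\textbf{Rounding to labels.} Repeatedly take the check or bit item $i$ that is farthest from $\mathcal P_i$, say at distance $t$, and move it to the nearest label price.

Suppose $t\ge1/2$. All other values are zero with probability $1-O(\beta)$. So item $i$ adds $\frac\mu n\rho_i(p_i)+O(\beta\mu/n)$ to the revenue of the other items, and the move gains.

Suppose $t<1/2$. Then every edge value beats every other value. So the revenue is $\Edge+\Lambda\cdot\Main$. Here $\Edge$ is the expected payment on the event that some edge value is drawn, $\Lambda=1-O(n\nu)$ is the probability that none is drawn, and $\Main$ is the revenue from the probe and the main laws. By \eqref{eq:oneitem}, moving $p_i$ a distance $t$ to $p_i'$, with both prices in $(0,4)$, changes $\Main$ by
\begin{equation}\label{eq:main}
\frac\mu n\big(\rho_i(p_i')-\rho_i(p_i)\big)+O(\beta\mu t/n).
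\end{equation}

The term $\Edge$ changes by $O(\nu t)$, plus a constant times the probability that $i$ changes order with another item when both have edge values. For values of the same edge, this probability is $O(\nu^2t/h)$. Since $i$ is the farthest item, all utilities from an edge $f$ lie within $t+16h$ of $u_f$. The spacing of the $u_f$ is at least $64h$. So only $O(nt)$ other edges can be crossed, and none if $t<16h$. They contribute $O(\nu^2nt)=O(\nu^2t/h)$. In total, $\Edge$ changes by $O(\gamma\mu t/n)$, and the move gains.

\medskip\noindent\textbf{Repairing the labels.} At label prices, the winner comes from the highest edge drawn. If both ends of that edge $f$ draw it, the check item wins exactly when $Y_f>hd_f$. The buyer then pays $1+O(h)$ more than for the bit item. Both ends draw $f$, and no higher edge is drawn, with probability $\nu^2(1-O(n\nu))$.

Let $V$ be the number of violated edges. Since $n\nu^2\le h$, relabeling $a$ items changes $\Edge$ by the change in
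\begin{equation}\label{eq:edge}
-\frac{\nu^2}{20}\sum_fd_f-\frac{\nu^2}{40}V,
\end{equation}
up to an error of $O(a\nu h)$. The choice of the $\zeta_i$ gives
\[
\frac\mu n\sum_i\zeta_i(p_i-x_i)=\frac{\nu^2}{20}\sum_fd_f .
\]
So by \eqref{eq:main}, the total revenue changes by the change in $-\nu^2V/40$, up to $O(a\beta\mu h/n)=O(a\gamma\nu^2)$.

Let $z$ be the assignment claimed by the items $(j,0)$. A check item that disagrees with $z$ is an end of a violated edge. If $(j,1)$ disagrees with $z$, then $(j,0)$ or $(j,1)$ is an end of a violated edge. So at most $2V$ relabelings make the labeling valid, and revenue does not fall.

\medskip\noindent\textbf{Rounding the probe.} The probe affects only $\Main$. A price at most $y_K$ can be raised to the next $y_c$, since $\Psi$ is increasing. A price above $y_K$ contributes at most $6\beta$. Replace it by $y_1$, which contributes $10\beta+O(\beta\mu)$.
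\end{proof}

\begin{Lemma}\label{lma:corr}
There is a number $R_0$ such that the normalized pricing given by $z$ and $y_c$ has revenue
\[
R_0+\frac{\Lambda\beta\kappa h}{4}\Big(\frac{3-y_c}{r}\sum_g\theta_{g,c}\chi_g(z)+O(\gamma)\Big).
\]
\end{Lemma}
\begin{proof}
For $\theta=0$, the term $\Main$ does not depend on $z$ or $c$, by \eqref{eq:probe}. Expression \eqref{eq:edge} is the same for all valid labelings. So $\Edge$ varies by $O(n\nu h)=O(\gamma\beta\kappa h)$.

Now perturb the check items one at a time, using \eqref{eq:oneitem}. Consider item $(g,s)$ with label $b$. With probability $1-O(\mu)$, all other check and bit values are zero. In that case, if the probe has value $5$, the threshold is $8-y_c+2h\num(b)$. The perturbation there equals $\frac{\kappa h}{4n}\theta_{g,c}\chi_g(z)$, and $p_i-P_i=3-y_c+O(h)$. If the probe has a lower value, the threshold is below $5$ and the perturbation vanishes. The exceptional event contributes $O(\mu\kappa h/n)=O(\gamma\beta\kappa h/n)$. Summing over the $8r$ check items proves the lemma.
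\end{proof}

Fix $\gamma$ now. Let one uniformly random column of $\theta$ be all ones, and let the others be zero. A good pricing must put the probe at that column. Lemma~\ref{lma:conf} gives $kT=\Omega(nL/h^3)$.

\paragraph{Finding a codeword among the columns.}
Call a column in $\{\pm1\}^r$ \emph{far} if its inner product with every $\chi(z)$ is at most $r/4$. A uniform column fails to be far with probability at most $2^me^{-r/32}\le0.01$, when $n_0$ is large.

Under $\mathbb P_0$, the columns are independent and uniform conditioned on being far. Under $\mathbb P_c$, column $c$ is instead $\chi(z)$ for a uniform $z$. Since $3-y_c\in[1,2]$, Lemma~\ref{lma:corr} shows that under $\mathbb P_c$ every good pricing puts the probe at $y_c$.

Let $\Pi_c$ be the sum of $\pi_{i,c}(Q)$ over all hard items $i$ and all queries $Q$ made. Then $\sum_c\Pi_c\le kT$. By averaging, there is a column $c$ that is output with $\mathbb P_0$-probability at most $2/K$ and has $\E_0\Pi_c\le2kT/K$. Stop the learner just before $\Pi_c$ would exceed $\Pi^*=200kT/K$.

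The event ``stopped, or outputs $c$'' has probability at most $0.01+2/K$ under $\mathbb P_0$, and at least $2/3$ under $\mathbb P_c$. Remove the conditioning on column $c$, and fix the other columns and the learner's randomness suitably. We then have total variation distance at least $1/2$ between the stopped transcripts for a uniform column and for a random codeword.

For a complex column $\vartheta$, multiply the measures of the answers along a stopped transcript, and divide by the probability of that transcript under the zero column. Call this ratio $\mathcal L(\vartheta)$. It is a polynomial in $\vartheta$. Expectations below are over transcripts generated by the zero column.

When $\|\vartheta\|_\infty\le2$, each query multiplies the conditional expectation of $|\mathcal L|^2$ by one plus the left side of Lemma~\ref{lma:info}. Hence
\[
\E|\mathcal L(\vartheta)|^2\le\exp(Ch^2\Pi^*/n).
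\]
For $\lambda\in\mathbb C$, let $A(\lambda)$ be the average of $\mathcal L(\lambda\vartheta)$ over uniform $\vartheta\in\{\pm1\}^r$, minus its average over the codewords $\chi(z)$. By Claim~\ref{clm:code}, the polynomial $A$ vanishes at $0$ to order at least $d_0r$. Cauchy's formula, applied to $A(\lambda)/\lambda^{\lceil d_0r\rceil}$, bounds $|A(1)|$ by $2^{1-d_0r}$ times the average of $|A|$ on the circle $|\lambda|=2$. The total variation distance is $\frac12\E|A(1)|$, so
\[
\frac12\le2^{1-d_0r}\exp(Ch^2\Pi^*/n).
\]
For large $n_0$, this forces $\Pi^*=\Omega(n^2/h^2)$. Thus $kT=\Omega(n^2/h^3)$.

\subsection{Proof of Theorem~\ref{thm:lower}}\label{sec:combine}

Now let $n$ be the total number of items. All values above are at most $208$. Choose $h=\Theta(\eps)$, with $1/h$ a multiple of $16$, so that an $\eps$-optimal pricing for the rescaled instance is good. We may pad an instance with items of value zero.

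If $n-1\ge C_1/h$, use Section~\ref{sec:many}. Otherwise, use Section~\ref{sec:few} with $8r$ hard items, where $8r$ is the largest multiple of $8$ not exceeding $\min\{n/2,\gamma^8/h\}$. This works whenever $8r\ge n_0$, and then $8r=\Theta(n)$.

In the remaining case, $n$ is bounded by a constant, because $h$ is small. Use the classical instance with one item, whose tail is $1/(4\max\{1,x\})$ on $[0,2)$ and zero afterwards. Split $(1,2)$ into intervals $J_c$ of length $h$. Add $\frac1{32}\dist(\cdot,\mathbb R\setminus J_c)$ to the tail, for a uniform $c$. Prices outside $J_c$ earn at most $1/4$, while its midpoint earns at least $1/4+h/64$. Lemma~\ref{lma:conf}, with $\kappa=1/16$, gives $kT=\Omega(L/h^3)$. \qed

\section{Deferred Proof for the Pricing Query Upper Bound}\label{sec:iso}

We prove Lemma~\ref{lma:iso}. Fix an item and drop its index. Here $h=1/K$, as in Section~\ref{sec:upper}.

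\subsection{The Noise in One Cell}

Call an interval $J\subseteq I_c$ \emph{anchored} if it shares an endpoint with $I_c$. Let $m(J)=\frac1h\int_Jq$. Let $Y_\ell(J)$ count the accepted prices in $J$ among the first $\ell N$ queries of the stream. Let $\zeta_c\ge0$ be the least number such that
\begin{equation}\label{eq:noise}
|Y_\ell(J)-\ell Nm(J)|\le h\ell Nm(J)+(\ell+\zeta_c)/h\qquad\text{for all }\ell\ge1\text{ and all anchored }J .
\end{equation}

\begin{Claim}
$\Pr[\zeta_c>t]\le Ce^{-t/16}$ for all $t\ge0$.
\end{Claim}
\begin{proof}
Fix $\ell$ and an endpoint, and put $N'=\ell N$. The counts are distributed as $X(m(J))$, where $X(s)$ counts how many of $N'$ independent uniform points of $[0,1]$ lie in $[0,s]$. Fix $s_0\in(0,1]$. Apply Bernstein's inequality to $X(s_0)$, and the DKW inequality to the points in $[0,s_0]$ given their number. This yields
\[
\Pr\Big[\sup_{s\le s_0}|X(s)-N's|>z\Big]\le4\exp\Big(-\frac{z^2}{8(N's_0+z)}\Big).
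\]
For $j\ge1$, consider the $s$ with $j-1\le h^2N's\le j$. A violation of \eqref{eq:noise} with $t$ in place of $\zeta_c$ needs a deviation above $z=(\ell+t+j-1)/h$. Taking $s_0=\min\{1,j/(h^2N')\}$ bounds its probability by $4e^{-(\ell+t+j-1)/16}$. Sum over $j$, $\ell$ and the two endpoints.
\end{proof}

Choose a constant $b\ge0$ with $\E\exp((\zeta_c-b)/32)\le1/2$, and define
\[
\xi_c=\max_{c'\in[K]}\Big(\sum_{j=\min\{c,c'\}}^{\max\{c,c'\}}(\zeta_j-b)\Big)_+ .
\]
The $\zeta_j$ are independent, so $\E\exp(\xi_c/32)\le1+\sum_{c'}2^{-|c-c'|-1}\le3$.

\subsection{A Local Form of Marshall's Lemma}

Fix a profile, and let $\mu$, $Y$ and $\hat q=\min\{1,\tilde q\}$ be as in the definition of the isotonic estimate.

\begin{Claim}\label{clm:marshall}
Let $g$ be non-increasing and $0\le x\le y\le1$. Then
\[
\int_x^y(\hat q-g)\,d\mu\le\sup_{z\ge x}\Big(Y(x,z]-\int_x^zg\,d\mu\Big).
\]
If also $g\le1$, then
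\[
\int_x^y(g-\hat q)\,d\mu\le\sup_{z\le y}\Big(\int_z^yg\,d\mu-Y(z,y]\Big).
\]
\end{Claim}
\begin{proof}
Call $0$, $1$ and the jump points of $\tilde q$ \emph{knots}. The majorant touches the data at every knot. So for a knot $z$, we have $\int_x^z\tilde q\,d\mu\le Y(x,z]$ when $x\le z$, and $\int_z^y\tilde q\,d\mu\ge Y(z,y]$ when $z\le y$.

Between knots, $\tilde q-g$ is non-decreasing. Hence $\int_x^y(\tilde q-g)\,d\mu$ is convex there as a function of $\mu[0,y]$. Its maximum over $y\ge x$ is attained at $x$ or at a knot. This gives the first bound, since $\hat q\le\tilde q$.

Likewise, $\int_x^y(g-\tilde q)\,d\mu$ is maximized over $x\le y$ at $y$ or at a knot. This gives the second bound for $\tilde q$. Finally, $\hat q$ differs from $\tilde q$ only on an initial interval. On that interval $g-\hat q\le0$, so discarding it gives the second bound for $\hat q$.
\end{proof}

\subsection{Proof of Lemma~\ref{lma:iso}}

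Let $\sigma=1/(hN)$ and $x\in I_c$. Write $\hat M$ for the analogue of $M$ for $\hat q$. Apply the first part of Claim~\ref{clm:marshall} with $y=ch$ and $g=(1+h)q+(3+b)\sigma$. Its left side is at least
\[
\ell_cN\big(\hat M(x)-(1+h)M(x)-(3+b)\sigma\big).
\]

To bound the right side, first suppose $z\le ch$. Then $(x,z]$ is a difference of two intervals anchored at $ch$. By \eqref{eq:noise}, the bracket is at most $2h\ell_cNM(x)+2(\ell_c+\zeta_c)/h$, and $\zeta_c\le b+\xi_c$.

Next suppose that $z$ lies in a later cell $I_{c'}$. Then $(x,z]$ splits into anchored intervals. On each full cell $I_j$, the constant in $g$ has integral $(3+b)\ell_j/h$. So the bracket is at most
\[
\frac1h\Big(\sum_{j=c}^{c'}(\ell_j+\zeta_j)-(3+b)\sum_{c<j<c'}\ell_j\Big)\le\frac{3\ell_c+2b+\xi_c}{h}.
\]
Here we used $\ell_{c'}\le2\ell_{c'-1}$ and $\ell_j\ge1$. Dividing by $\ell_cN$ gives, in both cases,
\[
\hat M(x)-M(x)\le3hM(x)+C\sigma(1+\xi_c/\ell_c).
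\]

For the other direction, apply the second part of Claim~\ref{clm:marshall} with $y=ch$ and $g=(1-h)q-(3+b)\sigma$. Every interval $(z,ch]$ splits into anchored intervals. The same calculation, now over the earlier cells, gives the same bound for $M(x)-\hat M(x)$. This is \eqref{eq:onesided} with the required $\eta$. Inequality \eqref{eq:noise} holds for all $\ell$ at once, so the conclusion holds for all profiles simultaneously. \qed

\end{document}
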